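# Chirp singularities of rogue waves of arbitrary and infinite order in Bose–Einstein condensates with a variable scattering length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Gross–Pitaevskii (GP) equation with a time-dependent nonlinearity and parabolic potential, under the condition that makes it integrable. Its first- and second-order rogue waves (RWs) are known to display two and four chirp singularities at the instant of focusing. We prove that the fundamental RW of any order $N$ has no other singularities in a window $|T|\le cN$ of the reduced time, where $c>0$ does not depend on $N$. The window contains exactly $2N$ singularities, each with a Lorentzian profile. There are none outside a space-time region of size $O(N)$. For the whole family of RWs of infinite order, we prove that the chirp is regular at all times except the focusing instant. For a pulse-shaped scattering length in an expulsive potential, these results determine all chirp singularities of the entire evolution, for every sufficiently high order. The proofs rest on a dilation identity, an inequality between consecutive orders, and an analysis of the linear equation in the spectral parameter.

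## I. INTRODUCTION

Rogue waves (RWs) are peaks that grow out of a modulationally unstable background and then disappear. In the nonlinear Schrödinger (NLS) equation they are represented by the Peregrine solution [1] and its higher-order counterparts [2,3]. The *fundamental* RW of order $N$ is the fully focused one, whose peak is $2N+1$ times the background. In a cigar-shaped Bose–Einstein condensate such waves are described by the Gross–Pitaevskii (GP) equation

$$
i\psi_t+\psi_{xx}+2a(t)|\psi|^2\psi-k(t)x^2\psi=0, \tag{1}
$$

where $a>0$ is proportional to the magnitude of the scattering length, and $k<0$ corresponds to an expulsive potential [4,5].

Kengne, Malomed and Liu [5] constructed the first- and second-order RWs of Eq. (1) and computed their chirp, $\delta\omega=-\partial_x\arg\psi$. They found two and four chirp singularities, located at the density zeros that form at the focusing instant. These zeros are space-time vortices, at which the phase slips by $2\pi$.

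For higher orders, Kedziora, Ankiewicz and Akhmediev [6] related the phase pattern to zero-amplitude troughs by extrapolating from low orders. Zhao *et al.* [7] interpreted the troughs as collisions of complex zeros. Bilman, Ling and Miller [8] noted from plots that the RW of order $N$ appears to have $2N$ zeros at the focusing instant. They also constructed the RW of infinite order, found independently by Suleimanov [9] and generalized in Ref. [10]. Bilman and Miller [11] derived large-$N$ asymptotics inside three regions of the space-time plane.

A harder question is whether the density can vanish *at other times*. A complex function of two real variables generically has isolated zeros, so no symmetry forbids this. Asymptotic formulas do not settle it either, because the troughs become arbitrarily deep as the focusing instant is approached. We know of no earlier result that excludes such zeros on a time scale growing with the order, or for the RWs of infinite order.

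The purpose of this work is to prove both statements. In Section II we construct the chirped RWs, state the results and prove them. In Section III we apply them to particular modulations $a(t)$ and $k(t)$. Section IV summarizes the results and states what remains open.

## II. CHIRPED SOLUTIONS AND THEIR SINGULARITIES

### A. The transformations

We assume the integrability condition of Ref. [5], written as

$$
\frac{d^2}{dt^2}\frac1a+\frac{4k}{a}=0. \tag{2}
$$

For any real $v$, the lens transformation combined with a Galilean boost,

$$
\psi=\sqrt a\,\exp\Big[i\Big(-\frac{\dot a}{4a}x^2+vax-v^2T\Big)\Big]\Psi(X,T),\qquad
T=\int_0^t a^2\,dt',\quad X=ax-2vT, \tag{3}
$$

reduces Eq. (1) to

$$
i\Psi_T+\Psi_{XX}+2\rho\Psi=0,\qquad \rho=|\Psi|^2. \tag{4}
$$

The chirp is

$$
\delta\omega=\frac{\dot a}{2a}x-va-a\,\mathrm{Im}\frac{\Psi_X}{\Psi}. \tag{5}
$$

It is smooth wherever $\Psi\ne0$. The phase imprint that leads to the Kundu–Eckhaus equation [5] multiplies the field by a smooth factor of modulus one, so it changes neither the zeros nor their winding numbers.

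### B. Chirped rogue waves

We write real three-vectors as $(z,p)\in\mathbb C\times\mathbb R$ and put

$$
\langle z,p\rangle=\begin{pmatrix}p&z\\ z^*&-p\end{pmatrix},\qquad
(z,p)\times(z',p')=\big(i(p'z-pz'),\ \mathrm{Im}(zz'^*)\big).
$$

Then $\langle\mathbf u\rangle\langle\mathbf w\rangle=\mathbf u\cdot\mathbf w+i\langle\mathbf u\times\mathbf w\rangle$. With $\mathbf e=(0,1)$ and $\mathbf q=(-i\Psi,0)$, the Lax pair of Eq. (4) is

$$
\Phi_X=U\Phi,\quad \Phi_T=V\Phi,\qquad
U=i\langle\mathbf q\rangle-i\lambda\langle\mathbf e\rangle,\quad V=2\lambda U+i\langle\Psi_X,\rho\rangle .
$$

We use the Darboux iteration in the form due to Bilman and Miller [12]. It starts from

$$
\Psi_0=e^{2iT},\qquad \Phi_0=e^{iT\sigma_3}\exp[(X+2\lambda T)(i\sigma_2-i\lambda\sigma_3)].
$$

Define the unit vector $\mathbf s_n=(\xi_n,\eta_n)$ by requiring that $(1+\langle\mathbf s_n\rangle)/2$ be the orthogonal projector onto $\Phi_n(i)(1,1)^\top$. Set $\Phi_{n+1}=(\lambda-i\langle\mathbf s_n\rangle)\Phi_n(\lambda-i\sigma_1)^{-1}$. Each $\Phi_n$ is entire in $\lambda$ and solves the Lax pair with potential $\Psi_n$, where

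$$
\Psi_{n+1}=\Psi_n+2\xi_n,\qquad
u_{n+1}-u_n=-2\eta_n(\Psi_n+\Psi_{n+1}),\qquad u_n\equiv\partial_X\Psi_n. \tag{6}
$$

By induction,

$$
\Psi_n(0,0)=\nu_n\equiv2n+1,\qquad \Psi_n(-X,T)=\Psi_n(X,T)=\Psi_n(X,-T)^* .
$$

Let $B=(\lambda-i)/(\lambda+i)$ and $\Theta=\lambda X+2\lambda^2T$. Then

$$
Y_n\equiv\Phi_nB^{\nu_n\sigma_1/4}=M_n(\lambda)e^{-i\Theta\sigma_3}, \tag{7}
$$

where $M_n$ is analytic off the segment $[-i,i]$ and $M_n(\infty)=1$. This follows from

$$
Y_0=e^{iT\sigma_3}B^{\sigma_1/4}e^{-i\sqrt{\lambda^2+1}\,(X+2\lambda T)\sigma_3},\qquad
Y_{n+1}=\frac{\lambda-i\langle\mathbf s_n\rangle}{\sqrt{\lambda^2+1}}\,Y_n .
$$

Equation (7) is the Riemann–Hilbert characterization of the fundamental RWs in Ref. [8], up to the factor $(-1)^ne^{2iT}$ and a doubling of time. Inserted in Eq. (3), $\Psi_1$ and $\Psi_2$ give the waves of Ref. [5], where $v=-2\beta$.

The RWs of infinite order [10] are labeled by $G\in SU(2)$ with $G_{11}G_{12}\ne0$. Let $\mathsf P(\lambda)$ be analytic for $|\lambda|\ne1$, with $\mathsf P(\infty)=1$ and

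$$
\mathsf P_{\rm out}=\mathsf P_{\rm in}\,e^{-i(\Theta+2/\lambda)\sigma_3}Ge^{i(\Theta+2/\lambda)\sigma_3},\qquad |\lambda|=1 .
$$

It is proved in Ref. [10] that $\mathsf P$ exists for all real $X,T$, that $\Psi_\infty=2i\lim_{\lambda\to\infty}\lambda\mathsf P_{12}$ is a real-analytic solution of Eq. (4), and that $\Psi_\infty(0,0)\ne0$.

Our results are as follows.

**Theorem 1.** *There are absolute constants $0<c<C$ such that, for every $N\ge1$:*

(i) *$\Psi_N$ has no zeros with $0<|T|\le cN$.*

(ii) *$\Psi_N$ has no zeros with $|X|+|T|\ge CN$.*

(iii) *In the strip $|T|\le cN$ the chirp has exactly $2N$ singularities, at points $(X_j,0)$ placed symmetrically about the origin. The phase winds around $(X_j,0)$ with index $-\mathrm{sgn}\,X_j$, and near this point*

$$
\delta\omega=-a\,\frac{2T/X_j}{(X-X_j)^2+(2T/X_j)^2}+O(1). \tag{8}
$$

**Theorem 2.** *No RW of infinite order vanishes at $T\ne0$. Near each of its zeros at $T=0$, the chirp has the form (8).*

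The central peak of $\Psi_N$ lasts for a time of order $N^{-2}$ [8], and Lemma 4 below shows that the whole event lasts for a time $O(N)$. The window in part (i) is therefore of the order of the full lifetime of the wave. Equation (8) is a Lorentzian of area $\pi$ in $x$, which narrows as $T\to0$ and then changes sign. This accounts for the dark–bright chirp structures seen in Ref. [5].

### C. A dilation identity

The matrix $A=(\partial_\lambda Y_n)Y_n^{-1}$ has simple poles at $\lambda=\pm i$ and no other finite singularities. At infinity, Eq. (7) gives $A=(X+4T\lambda)S+O(\lambda^{-2})$, where $S=-iM_n\sigma_3M_n^{-1}$. The relations $S_X=[U,S]$ and $S^2=-1$ yield $S=V/(2\lambda^2)+O(\lambda^{-3})$. Hence

$$
A=-i(X+4T\lambda)\sigma_3+4iT\langle\mathbf q\rangle+i\,\frac{\lambda\langle\mathbf g\rangle+\frac12\langle\mathbf b\rangle}{\lambda^2+\kappa}, \tag{9}
$$

with $\kappa=1$ and

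$$
\mathbf g=(g,2T\rho),\qquad g=2T\Psi_X-iX\Psi,\qquad \mathbf b=(\zeta,\mu).
$$

The vector $\mathbf b$ is real because $Y_n(\lambda^*)^\dagger Y_n(\lambda)=1$. For infinite order, $\mathsf Pe^{-i(\Theta+2/\lambda)\sigma_3}$ obeys the Lax pair and the same equation in $\lambda$, with $\kappa=0$ [8,10].

Let $D=X\partial_X+2T\partial_T$, and let $L$ be the numerator of the last term of Eq. (9). Compatibility with the Lax pair implies $L_X\equiv[U,L]$ and $DL\equiv[XU+2TV,L]$ modulo $\lambda^2+\kappa$. Modulo the same polynomial,

$$
XU+2TV\equiv i\lambda\langle4T\mathbf q-X\mathbf e\rangle+i\langle\mathbf g+4\kappa T\mathbf e\rangle .
$$

Comparing powers of $\lambda$, we get

$$
\mathbf g_X=\mathbf e\times\mathbf b-2\mathbf q\times\mathbf g,\qquad
\mathbf b_X=-2\mathbf q\times\mathbf b-4\kappa\,\mathbf e\times\mathbf g,
$$
$$
D\mathbf b=-2(\mathbf g+4\kappa T\mathbf e)\times\mathbf b+4\kappa(4T\mathbf q-X\mathbf e)\times\mathbf g .
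$$

The complex components of these equations are

$$
g_X=-i\zeta-4T\rho\Psi,\qquad \zeta_X=-2\mu\Psi+4i\kappa g, \tag{10}
$$
$$
D\zeta=4iT(\rho+2\kappa)\zeta+2i(2\kappa X-\mu)g+32\kappa T^2\rho\Psi . \tag{11}
$$

By Eq. (4), the first equation in (10) says that $\zeta=(1+D)\Psi$.

**Lemma 1.** *Put $F=4\kappa\rho-\rho^2-|\Psi_X|^2$ and $W(X,T)=\int_0^1\theta^2F(\theta X,\theta^2T)\,d\theta$. Then*

$$
TW=T\big(|\Psi_X|^2+\rho^2+4\kappa\rho\big)-\mathrm{Im}(\Psi^*\zeta). \tag{12}
$$

*In particular, at any zero of $\Psi$ with $T\ne0$,*

$$
0\le|\Psi_X|^2=W\le4\kappa/3 . \tag{13}
$$

*Proof.* We have $D\Psi=\zeta-\Psi$ and $D\Psi_X=\zeta_X-2\Psi_X$. Also,

$$
\mathrm{Re}(\Psi^*g)=T\rho_X,\qquad \mathrm{Re}(i\Psi_X^*g)=X\rho_X/2,\qquad 2\,\mathrm{Re}(\Psi^*\zeta)=2\rho+D\rho .
$$

Equations (10) and (11) then give

$$
D|\Psi_X|^2=2(2\kappa X-\mu)\rho_X-4|\Psi_X|^2,
$$
$$
(D+1)\,\mathrm{Im}(\Psi^*\zeta)=2T(\rho+2\kappa)(2\rho+D\rho)+2T(2\kappa X-\mu)\rho_X .
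$$

Denote the right side of Eq. (12) by $\mathcal W$. In $(D+1)\mathcal W$ the terms with $\rho_X$ and $D\rho$ cancel, leaving $(D+1)\mathcal W=TF$. Thus

$$
\frac{d}{d\theta}\big[\theta\,\mathcal W(\theta X,\theta^2T)\big]=T\theta^2F(\theta X,\theta^2T).
$$

Integration over $[0,1]$ proves Eq. (12). Equation (13) follows because $F\le4\kappa$. ∎

For $\kappa=0$ we have $F\le0$ everywhere and $F(0,0)<0$. Hence $W<0$ in the whole plane, and Eq. (13) cannot hold. **This proves the first assertion of Theorem 2.** From here until Section II H we take $\kappa=1$.

### D. Relations between consecutive orders

We drop the index $n$ where no confusion is possible. The residue of $A$ at $\lambda=i$, computed from Eqs. (7) and (9), gives

$$
\langle\mathbf b\rangle+2i\langle\mathbf g\rangle=\nu\,\Phi_n(i)\sigma_1\Phi_n(i)^{-1}.
$$

The eigenvector $\Phi_n(i)(1,1)^\top$ spans the range of $1+\langle\mathbf s_n\rangle$. The eigenvector $\Phi_n(i)(1,-1)^\top$ spans the range of $1-\langle\mathbf s_{n-1}\rangle$; this holds for $n=0$ too if we set $\mathbf s_{-1}=(e^{2iT},0)$. Therefore

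$$
(\langle\mathbf b\rangle+2i\langle\mathbf g\rangle)(1+\langle\mathbf s_n\rangle)=\nu(1+\langle\mathbf s_n\rangle),
$$

and the same holds with $(\mathbf s_n,\nu)$ replaced by $(-\mathbf s_{n-1},-\nu)$. Separating Hermitian and anti-Hermitian parts, we obtain

$$
\mathbf b=\nu\mathbf s_n+2\mathbf g\times\mathbf s_n=\nu\mathbf s_{n-1}-2\mathbf g\times\mathbf s_{n-1},\qquad
\mathbf g\cdot\mathbf s_n=\mathbf g\cdot\mathbf s_{n-1}=0. \tag{14}
$$

Consequently,

$$
\mathbf g\cdot\mathbf b=0,\qquad |\mathbf b|^2=\nu^2+4|\mathbf g|^2,\qquad |\mathbf s_n-\mathbf s_{n-1}|\le4|\mathbf g|/\nu . \tag{15}
$$

By Eq. (6), we may define $\chi_n=u_n-2\eta_n\Psi_n=u_{n+1}+2\eta_n\Psi_{n+1}$.

**Lemma 2.** *For all $n\ge0$,*

$$
\nu_{n+1}W_n-\nu_nW_{n+1}=2\Gamma_n,\qquad \Gamma_n=\rho_n\rho_{n+1}+|\chi_n|^2 .
$$

*Thus, if $W_n<0$ at some point, then $W_m<0$ at that point for all $m\ge n$.*

*Proof.* Let

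$$
I_n=\mathrm{Im}(\Psi_n^*\Psi_{n+1})=2\,\mathrm{Im}(\Psi_n^*\xi_n)=2\,\mathrm{Im}(\Psi_{n+1}^*\xi_n).
$$

Equation (14) gives $\zeta=\nu\xi_n\pm(2i\eta_ng-4iT\rho\xi_n)$, with the upper sign at order $n$ and the lower sign at order $n+1$. Substituting this in Eq. (12) and using $|\xi_n|^2+\eta_n^2=1$, we find

$$
TW=T\big(|\Psi_X\mp2\eta_n\Psi|^2+\rho\,|\Psi\pm2\xi_n|^2\big)-\frac\nu2I_n=T\Gamma_n-\frac\nu2I_n
$$

at both orders. Eliminating $I_n$ proves the identity for $T\ne0$, and it extends to $T=0$ by continuity. ∎

### E. The core of the wave

**Lemma 3.** *There is $c_1>0$ such that $W_n<0$ whenever $n\ge1$ and $|X|+|T|\le c_1n$.*

*Proof.* At the origin $W_n=(4\nu^2-\nu^4)/3$, which is negative for $n\ge1$. Continuity therefore settles $n\le3$.

Let $n\ge4$ and $m=n-2$. All sums below run over the five orders $m+j$, $|j|\le2$. We claim that $\sum F\le0$ in the stated region if $c_1$ is small.

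Put $P^2=\sum\rho$. The claim is obvious if $P=0$, so suppose that $P>0$ and $\sum F\ge0$. Then

$$
\sum|u|^2+\sum\rho^2\le4P^2. \tag{16}
$$

Since $\sum\rho^2\ge P^4/5$, this gives $P^2\le20$. It also gives $|\mathbf g|\le(|X|+4|T|)P$ at all five orders. By Eq. (15), the four vectors $\mathbf s_{m-2},\dots,\mathbf s_{m+1}$ differ by $O(c_1P)$. Write $\mathbf s_m=(\xi,\eta)$ and note that $|\xi|\le P$. Summing Eq. (6),

$$
\Psi_{m+j}=\Psi_m+2j\xi+O(c_1P),\qquad
u_{m+j}=u_m-4j\eta\Psi_m-4j^2\eta\xi+O(c_1P).
$$

The first formula yields $P^2=5\rho_m+40|\xi|^2+O(c_1P^2)$. Hence

$$
\sum\rho^2\ge P^4/5\ge8|\xi|^2P^2-O(c_1P^2).
$$

The sequences $1$, $j$ and $j^2-2$ are orthogonal on $|j|\le2$, with squared norms $5$, $10$ and $14$. The second formula therefore yields

$$
\sum|u|^2\ge\eta^2\big(160\rho_m+224|\xi|^2\big)-O(c_1P^2)\ge\tfrac{28}{5}\eta^2P^2-O(c_1P^2).
$$

The left side of Eq. (16) is thus at least $[28/5-O(c_1)]P^2$. This is a contradiction for small $c_1$, which proves the claim.

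The region is invariant under $(X,T)\mapsto(\theta X,\theta^2T)$ for $0\le\theta\le1$, and $\sum F<0$ at the origin. Hence $\sum W<0$. One of $W_{n-4},\dots,W_n$ is negative, and Lemma 2 gives $W_n<0$. ∎

### F. The far field

**Lemma 4.** *Let $R=(X^2+4T^2)^{1/2}$. There are absolute constants $\delta,C_0>0$ such that, for $n+1\le\delta R$,*

$$
|\Psi_n+\Psi_{n+1}|+|\eta_n|+\big||\Psi_n|-1\big|\le C_0\,(n+1)/R .
$$

*Proof.* We write the passage from one order to the next as a slowly varying map, and apply the iteration used by Neishtadt [13] for exponentially accurate averaging. All estimates are uniform in the direction $(X,T)/R$.

For $|\eta_n|<1$ let $e_n=\xi_n/|\xi_n|$ and

$$
Z_n=\big((\Psi_{n+1}-\xi_n)/e_n,\ \ (u_{n+1}+2\eta_n\Psi_{n+1})/e_n,\ \ \eta_n\big)\in\mathbb R^5 .
$$

Then $Z_{-1}=0$. Up to a common phase, $Z_{n-1}$ determines $\mathbf s_{n-1}$, $\Psi_n$, $u_n$, and hence $\mathbf g$ at order $n$. Equation (14) can be solved as

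$$
\mathbf s_n=-\exp\!\big(\vartheta\,\hat{\mathbf g}\times\big)\,\mathbf s_{n-1},\qquad
\vartheta=2\arctan\frac{\nu_n}{2|\mathbf g|},\qquad \hat{\mathbf g}=\frac{\mathbf g}{|\mathbf g|}. \tag{17}
$$

We use this formula also when $\mathbf g\cdot\mathbf s_{n-1}\ne0$. At $Z_{n-1}=0$ we have $|\mathbf g|=R$. Equations (6) and (17) thus define a map $Z_n=\mathcal F_\tau(Z_{n-1})$, with $\tau=\nu_n/R$, which is real-analytic near $(Z,\tau)=(0,0)$. It has two properties.

(a) $\mathcal F_0(Z)=-Z$. Indeed, for $\tau=0$ the vector $\mathbf s$ changes sign, while $\Psi_n+\xi_n$ and $\chi_n$ keep their previous values.

(b) $Z_+=\mathcal F_\tau(Z_-)$ if and only if $-Z_-=\mathcal F_{-\tau}(-Z_+)$. To see this, reverse the sequence of orders and replace $(\Psi,u,\xi,\eta)$ by $(-\Psi,-u,\xi,-\eta)$. This preserves Eq. (6), changes the sign of $Z$, and changes the sign of $\vartheta$ in Eq. (17).

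By (a) and the implicit function theorem, the relation $Z_+=\mathcal F_\tau(Z_-)$ is equivalent near the origin to

$$
\tfrac12(Z_++Z_-)=H\big(\tfrac12(Z_+-Z_-),\tau\big),
$$

with $H$ analytic and $H(\cdot,0)=0$. By (b), $H$ is odd in $\tau$. Choose $r_0$ so that, for complex $|d|,|\tau|\le r_0$, the function $H(d,\tau)$ is holomorphic, is $1$-Lipschitz in $d$, and obeys $|H|\le C_2|\tau|$. Fix $r\le r_0$ with $2C_2r\le r_0$.

Let $\epsilon=1/R$. For a function $z(\tau)$, put $z^\pm=[z(\tau+\epsilon)\pm z(\tau-\epsilon)]/2$. Define

$$
z_0=0,\qquad z_{l+1}=H(z_l^-,\tau)+z_l-z_l^+,
$$

where $z_l$ is considered on the disc $|\tau|\le r-5l\epsilon$. When a disc shrinks by $5\epsilon$, Cauchy's estimate bounds both $|z^-|$ and $|z-z^+|$ by $\frac14\sup|z|$. Hence

$$
\sup|z_{l+1}-z_l|\le2^{-l}C_2r,\qquad \sup|z_l|\le2C_2r .
$$

Every $z_l$ is odd, and is real for real $\tau$.

Take $l=\lfloor rR/10\rfloor$ and $z=z_l$, which is defined for $|\tau|\le r/2$. The Schwarz lemma gives $|z|\le4C_2|\tau|$. For small real $\tau$, the bound on $z_{l+1}-z_l$ gives

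$$
z(\tau+\epsilon)=\mathcal F_\tau\big(z(\tau-\epsilon)\big)+O(2^{-l}).
$$

Now $z(0)=0=Z_{-1}$, and $\mathcal F_\tau$ is $2$-Lipschitz near the origin. By induction,

$$
\big|Z_n-z\big((2n+2)\epsilon\big)\big|=O(2^{n-l})\qquad\text{for } n+1\le\delta R,
$$

if $\delta$ is small. This error is $O(1/R)$, so $|Z_n|=O((n+1)/R)$. The lemma follows, because $\Psi_{n+1}-\xi_n=(\Psi_n+\Psi_{n+1})/2=\Psi_n+\xi_n$ and $|\xi_n|^2=1-\eta_n^2$. ∎

Lemma 4 proves part (ii) of Theorem 1.

### G. The wings

Between the core and the far field $W_n$ changes sign, so Eq. (13) alone does not exclude zeros. We show that a zero there is incompatible with the behavior (7) of the solution of $Y_\lambda=AY$.

**Lemma 5.** *There is $\varepsilon>0$ such that $\Psi_n$, $n\ge1$, has no zeros with $|X|\ge c_1n/2$ and $0<|T|\le\varepsilon|X|$.*

*Proof.* Suppose that there is such a zero. By symmetry we take $X,T>0$. Constants in the estimates depend only on $c_1$. Equations (13) and (15) give

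$$
|\Psi_X|^2\le4/3,\qquad \mathrm{Re}(\Psi_X^*\zeta)=0,\qquad |\zeta|^2+\mu^2=\nu^2+16T^2|\Psi_X|^2=O(X^2). \tag{18}
$$

The numbers $\Psi_X$ and $\zeta$ do not both vanish. Otherwise $\Psi=g=\zeta=0$ at this point. Equations (10) and $2T\Psi_X=g+iX\Psi$ form a homogeneous linear system for these three functions, so $\Psi(\cdot,T)$ would vanish identically, contrary to Lemma 4.

At the zero, Eq. (9) becomes

$$
A=\begin{pmatrix}-i\alpha&if\\ i\tilde f&i\alpha\end{pmatrix},\qquad
\alpha=X+4T\lambda-\frac{\mu}{2(\lambda^2+1)},\qquad
f=\frac{2T\Psi_X\lambda+\zeta/2}{\lambda^2+1},
$$

where $\tilde f(\lambda)=f(\lambda^*)^*$.

*The contour.* Put $\lambda_0=X/(4T)\ge1/(4\varepsilon)$, $\lambda=\lambda_0w$ and $\Omega=X\lambda_0$. Then $\alpha\,d\lambda=\Omega\,dh$, where

$$
h(w)=\tfrac12(1+w)^2+E(w),\qquad E'(w)=-\frac{\mu}{2X(\lambda_0^2w^2+1)},\qquad E(\infty)=0 .
$$

For $|w|\ge1/4$, the function $E$ is analytic and $E,E',E''=O(\varepsilon^2)$.

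Let $\omega=e^{-i\pi/4}$. The strip of half-width $1/3$ around the line $-1+\omega\mathbb R$ lies in $|w|>1/3$. It contains a real critical point $w_*=-1+O(\varepsilon^2)$ of $h$. By Taylor's formula, in this strip

$$
h(w)-h(w_*)=\tfrac12(w-w_*)^2\Big[1+O\Big(\frac{\varepsilon^2}{1+|w-w_*|}\Big)\Big].
$$

Thus $\sqrt{2[h(w)-h(w_*)]}=w+1+O(\varepsilon^2)$ is analytic there, and is invertible in a narrower strip. We obtain a curve $w(\tau)$, $\tau\in\mathbb R$, on which

$$
h=h(w_*)-i\tau^2/2,\qquad w=-1+\omega\tau+O(\varepsilon^2),\qquad w'=\omega+O(\varepsilon^2).
$$

This curve stays in $|\lambda|>1$. On it, the first column $y=(y_1,y_2)^\top$ of $Y_n$ is a nonzero solution of

$$
y_1'=-\Omega\tau y_1+py_2,\qquad y_2'=\Omega\tau y_2+\tilde py_1,
$$

with $p=i\lambda_0w'f$ and $\tilde p=i\lambda_0w'\tilde f$. Since $\Theta=\Omega(h-E-\frac12)$, Eq. (7) shows that $|y|=O(e^{-\Omega\tau^2/2})$ at *both* ends of the curve.

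*The coupling.* By the orthogonality in Eq. (18),

$$
p_0\equiv\lambda_0|f(-\lambda_0)|=\frac{\lambda_0}{\lambda_0^2+1}\big(4T^2|\Psi_X|^2\lambda_0^2+|\zeta|^2/4\big)^{1/2}.
$$

Thus $0<p_0=O(T)$. Also, each of the two terms of $f$ is controlled separately by $p_0$, so $|p|+|\tilde p|=O(p_0)$ on the whole curve. Multiplying $y_2$ by a constant phase, we may assume that $if(-\lambda_0)>0$. Then, for $|\tau|\le1$,

$$
p=p_0\big[\omega+O(|\tau|+\varepsilon^2)\big],\qquad \tilde p=-p_0\big[\omega+O(|\tau|+\varepsilon^2)\big].
$$

*A monotone quadratic form.* Let $J=\mathrm{Im}(y_1^*y_2)$ and $K=|y_2|^2-|y_1|^2$. We have $J'=-\mathrm{Im}(p)|y_2|^2+\mathrm{Im}(\tilde p)|y_1|^2$. Hence there are constants $\tau_0,C_1>0$ such that, for small $\varepsilon$,

$$
J'\ge\tfrac12p_0|y|^2\quad\text{for }|\tau|\le\tau_0,
$$
$$
|J'|\le C_1p_0|y|^2,\qquad \big|K'-2\Omega\tau|y|^2\big|\le C_1p_0|y|^2\quad\text{for all }\tau .
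$$

Set $\mathcal H=J+\beta_0\tau K$, where $\beta_0=p_0\Omega/(4\Omega+C_1^2p_0^2)$. Using $C_1p_0|\tau|\le\Omega\tau^2+C_1^2p_0^2/(4\Omega)$, we get

$$
\mathcal H'\ge J'+\big(\beta_0\Omega\tau^2-p_0/4\big)|y|^2 .
$$

The right side is positive for $|\tau|\le\tau_0$. It is positive for $|\tau|\ge\tau_0$ as soon as

$$
\frac{\beta_0\Omega}{p_0}=\Big(\frac4\Omega+\frac{C_1^2p_0^2}{\Omega^2}\Big)^{-1}>\frac{C_1+1/4}{\tau_0^2}.
$$

This holds for small $\varepsilon$, because $\Omega\ge c_1/(8\varepsilon)$ and $p_0/\Omega=O(\varepsilon^2)$. So $\mathcal H$ is strictly increasing. But $\mathcal H\to0$ as $\tau\to\pm\infty$, which is a contradiction. ∎

Take $c=\frac12c_1\min(1,\varepsilon)$, and let $0<|T|\le cN$. If $|X|\le c_1N/2$, then Lemma 3 and Eq. (13) exclude a zero. Otherwise Lemma 5 excludes it. **This proves part (i) of Theorem 1.**

### H. The focusing instant

It remains to describe the line $T=0$. The number of zeros on it was anticipated in Refs. [7,8]; we include a short proof because part (iii) needs it.

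At $T=0$ we have $\zeta=(X\Psi)_X$, and Eq. (10) becomes

$$
X\Psi_{XX}+2\Psi_X=(4\kappa X-2\mu)\Psi .
$$

This holds for both finite and infinite order. Since $\Psi(0,0)\neq0$ and $\Psi$ is real-analytic, every zero $X_j$ is nonzero and simple. At such a zero, $\Psi_T=i\Psi_{XX}=-2i\Psi_X/X_j$. Therefore

$$
\Psi=\Psi_X(X_j,0)\big[X-X_j-2iT/X_j\big]+O\big((X-X_j)^2+T^2\big).
$$

This gives the winding number and, through Eq. (5), formula (8). The proof of Theorem 2 is now complete.

For finite order, $\Psi_n(X,0)$ is real and even. At a zero of $\Psi_n(\cdot,0)$ we have $\mathbf g=0$, so Eqs. (6) and (14) give

$$
Xu_n=\tfrac12\nu_n\Psi_{n+1}=-\tfrac12\nu_n\Psi_{n-1}.
$$

Consider the plane curve $(\Psi_n,\Psi_{n+1})$ for $X\ge0$. It starts in the first quadrant, and it avoids the origin because the zeros are simple. By the last formula, it crosses the coordinate axes only in the clockwise direction. The positive zeros of $\Psi_{n+1}$ and $\Psi_n$ therefore alternate, beginning with a zero of $\Psi_{n+1}$.

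By Lemma 4, $\Psi_n\Psi_{n+1}\to-1$ as $X\to\infty$, so the total number of crossings is odd. Thus $\Psi_{n+1}$ has exactly one more positive zero than $\Psi_n$. Since $\Psi_0$ has none, $\Psi_N$ has $N$ positive and $N$ negative zeros. Together with part (i), this proves part (iii). ∎

## III. EVOLUTION OF THE CHIRP UNDER THE ACTION OF THE TIME-DEPENDENT SCATTERING LENGTH AND PARABOLIC POTENTIAL

The map $(x,t)\mapsto(X,T)$ in Eq. (3) preserves orientation and sends $t=0$ to $T=0$. The singularities in Theorem 1(iii) are therefore located at $x=X_j/a(0)$, $t=0$, with the same winding numbers, for every $v$. By Theorem 2, the chirp of an RW of infinite order is regular at all $t\ne0$ for *every* modulation obeying Eq. (2). For finite order, the conclusion depends on the range of $T(t)$.

### A. Pulse-shaped scattering length in an expulsive potential

For a constant expulsive potential, $k=-\gamma^2/4$ with $\gamma>0$, the solutions of Eq. (2) that are positive for all $t$ are $1/a=c_+e^{\gamma t}+c_-e^{-\gamma t}$, with $c_\pm\ge0$. In the generic case $c_+c_->0$, this is

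$$
a(t)=r_0\,\mathrm{sech}\,\gamma(t-t_0),\qquad |T|<2r_0^2/\gamma .
$$

If $N\ge2r_0^2/(c\gamma)$, the whole evolution lies inside the strip of Theorem 1. The chirp then has **exactly $2N$ singularities in the entire $(x,t)$ plane**. For $\gamma\ge2r_0^2/c$ this holds for all orders at once.

More generally, let $k(t)\le0$ be any expulsive potential. Equation (2) makes $1/a$ convex. If $a$ is not monotone, then $1/a$ grows at least linearly in both directions of time, and $T$ is bounded. The same conclusion then holds for all $N\ge c^{-1}\int_{-\infty}^{\infty}a^2dt$.

### B. Exponentially varying scattering length

For $a=r_0e^{\gamma t}$, we have $T=r_0^2(e^{2\gamma t}-1)/(2\gamma)$. If $N\ge r_0^2/(2c\gamma)$, there are no singularities at $t<0$. At $t>0$, Theorem 1 leaves undecided only the interval

$$
\frac1{2\gamma}\ln\Big(1+\frac{2c\gamma N}{r_0^2}\Big)<t<\frac1{2\gamma}\ln\Big(1+\frac{2C\gamma N}{r_0^2}\Big).
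$$

Its length is less than $(2\gamma)^{-1}\ln(C/c)$, whatever the order.

### C. Periodic and stepwise modulations

The other two formats of Ref. [5] are $a=r_0(1+m\sin\omega t)$, with $0<m<1$, and $a=r_0[1+\tanh(\mu_0t/2)]$. In both cases $a\le2r_0$, so $|T|\le4r_0^2|t|$. The $2N$ singularities at $t=0$ are therefore the only ones in the window $|t|\le cN/(4r_0^2)$.

## IV. CONCLUSION

We have extended the description of chirp singularities from the first- and second-order RWs of the GP equation to all orders. The main step is to exclude density zeros away from the focusing instant. For RWs of infinite order, they are excluded at all such times. For order $N$, they are excluded for $0<|T|\le cN$ and for $|X|+|T|\ge CN$. When $\int a^2dt$ is finite, as it is for a generic admissible modulation in a constant expulsive potential, this gives the complete set of singularities for all sufficiently high orders.

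Two limitations remain. We have not computed the constants $c$ and $C$. We have also not excluded zeros of $\Psi_N$ in the bounded region $|T|>cN$, $|X|+|T|<CN$. We conjecture that there are none. By Eq. (13), any such zero would have to lie where $W_N\ge0$, and the slope there would obey $|\Psi_X|\le2/\sqrt3$.
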